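\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\newcommand{\T}{\mathcal{T}}
\newcommand{\del}{\backslash}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\begin{document}
\title{Matroid 3-connectivity and branch width:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geelen and van Zwam showed that, in a 3-connected matroid of large branch
width, one can delete $k$ elements or contract $k$ elements without losing
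3-connectivity or a prescribed minor. We give a short proof of the full, tangle
version of their theorem, with a better bound.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the theorem below.

\begin{theorem}\label{thm:intro}
Let $k\geq 0$ be an integer, and let $N$ be a minor of a 3-connected matroid
$M$ of branch width at least $6k+2|E(N)|$. Then $M$ has an independent and
coindependent set $X$ of size $k$ for which $M\del X$ or $M/X$ is 3-connected
and has $N$ as a minor.
\end{theorem}

Geelen and van Zwam \cite{GvZ} proved this with $20k$ in place of $6k$. They
deduced it from their main result \cite[Theorem 5.3]{GvZ}, which concerns a
tangle of order at least $20k+t-13$, where $t$ is the rank of $E(N)$ in the
tangle matroid. Theorem~\ref{thm:main} reaches the same conclusion from order
$6k+t-3$, which is smaller for every $k\geq 1$.

Results of this kind go back to Tutte's Wheels and Whirls Theorem \cite{Tut}
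and to the Splitter Theorem of Seymour \cite{Sey} and Tan \cite{Tan}, which
remove one element. The removal of two elements, without any assumption on
branch width, has been analysed by Brettell, Whittle, and Williams \cite{BWW}
and by Brettell, Semple, and Toft \cite{BST}. For the theorem of Geelen and van
Zwam we know of no proof other than the original one.

That proof has two stages. The first finds a 3-connected minor $M/C\del D$ with
$C\cup D$ large and independent in the tangle matroid. The second restores
elements until only deletions or only contractions remain. It divides the
vertices of a ``restoration graph'' into eight classes and bounds their sizes.
When that graph has a large induced matching, it changes $C$ and $D$ by
removing the ends of many fans at once. Both stages use the tangles that minors
inherit from $M$.

Our main observation is that the first stage also provides an \emph{order} on
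$C\cup D$ in which each removal preserves 3-connectivity. In this order, every
obstruction to restoring an element involves a later element. A two-colouring
then selects a third of $C\cup D$ that contains no obstruction
(Section~\ref{sec:restore}). The eight classes, the induced matchings, and the
simultaneous treatment of fans all disappear.

For the first stage (Section~\ref{sec:one}) we keep the outline of
\cite[Section 3]{GvZ}, but shorten the argument. One submodular inequality
replaces the theory of inherited tangles, one lemma on 2-separations suffices,
and fans are handled by walking to an end. No result of \cite{GvZ} is assumed.
We use only textbook matroid theory and the two standard theorems on tangles
quoted in Section~\ref{sub:tangles}.

\paragraph{Notation.} Undefined terms are as in Oxley \cite{Ox}. Minors are
labelled: ``$M$ has $N$ as a minor'' means that $N$ equals $M/C\del D$ for some
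$C$ and $D$.

\section{Connectivity and tangles}

\subsection{The connectivity function}

For a set $X$ in a matroid $M$, put
\[
  \lambda_M(X):=\rk_M(X)+\rk_M(E(M)-X)-\rk(M)=\rk_M(X)+\rk_{M^*}(X)-|X|.
\]
Thus adding a new element $e$ to $X$ changes $\lambda_M(X)$ by $1$, $0$, or
$-1$, according as $e$ is in neither, one, or both of the closure and the
coclosure of $X$. If $M'$ is a minor of $M$ and $S=E(M)-E(M')$, then (see
\cite[Section 8.2]{Ox})
\begin{equation}\label{eq:minor}
  \lambda_{M'}(X-S)\leq\lambda_M(X)\leq\lambda_{M'}(X-S)+|S|.
\end{equation}
A \emph{$j$-separation} is a partition $(A,B)$ of $E(M)$ with $|A|,|B|\geq j$
and $\lambda_M(A)<j$, and $M$ is \emph{3-connected} if it has no 1- or
2-separation. A 3-connected matroid with at least four elements is simple and
cosimple, and it stays connected when one element is deleted or contracted.

We need a routine variant of the submodularity of $\lambda_M$.

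\begin{lemma}\label{lem:submod}
Let $M'=M/C\del D$, let $A\subseteq E(M')$, and let
$C\cup D\subseteq H\subseteq E(M)$. Then
\[
  \lambda_M(A\cup H)-\lambda_M(H)\leq\lambda_{M'}(A)-\lambda_{M'}(A\cap H).
\]
\end{lemma}

\begin{proof}
Submodularity of rank, applied to $A\cup C$ and $H$, gives
\begin{align*}
  \rk_M(A\cup H)-\rk_M(H)&\leq\rk_M(A\cup C)-\rk_M((A\cap H)\cup C)\\
  &=\rk_{M'}(A)-\rk_{M'}(A\cap H).
\end{align*}
Add the dual inequality, and subtract $|A-H|$ from both sides.
\end{proof}

\subsection{2-separations}

We recall the basic facts on 2-sums \cite[Sections 7.1 and 8.3]{Ox}. If $(A,B)$
is a 2-separation of a connected matroid $M$, then $M=P(M_A,M_B)\del p$, where
$P$ denotes parallel connection, and $M_A$ and $M_B$ are matroids on $A\cup p$
and $B\cup p$. The functions $\lambda_{M_A}$ and $\lambda_M$ agree on subsets
of $A$. Deleting or contracting an element of $A$ in $M$ amounts to doing the
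same in $M_A$. The next lemma is a familiar kind of consequence.

\begin{lemma}\label{lem:2sep}
Let $M$ be a connected matroid, and let $N$ be a minor of $M$ with neither
loops nor coloops. Let $(A,B)$ be a 2-separation of $M$ with $A$ minimal under
inclusion. If $|A|\geq 3$ and $|A\cap E(N)|\leq 1$, then $N$ is a minor of both
$M\del x$ and $M/x$ for every $x\in A-E(N)$.
\end{lemma}

\begin{proof}
Choose $f\in A-x$ with $A\cap E(N)\subseteq\{f\}$, and let $K$ be $M_B$ with
$p$ renamed $f$. For some minor $U$ of $M_A$ on $\{p,f\}$, the matroid
$P(U,M_B)\del p$ has $N$ as a minor. If $U$ is a two-element circuit, this
matroid is $K$. Otherwise it is $K\del f$ or $K/f$, with $f$ added as a loop or
coloop, and then $f\notin E(N)$. Either way, $N$ is a minor of $K$.

Any 1- or 2-separation of $M_A$ has a side avoiding $p$, which would contradict
the connectivity of $M$ or the minimality of $A$. So $M_A$ is 3-connected, and
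$M_A\del x$ and $M_A/x$ are connected. Each of these has a circuit through $p$
and $f$, and hence has the circuit on $\{p,f\}$ as a minor. Therefore $K$ is a
minor of both $M\del x$ and $M/x$.
\end{proof}

\subsection{Triangles, triads, and fans}

Two classical lemmas will be used; both are proved in \cite[Section 8.7]{Ox}.

\begin{lemma}[Bixby \cite{Bix}]\label{lem:bixby}
For every element $e$ of a 3-connected matroid $M$, at least one of $\si(M/e)$
and $\co(M\del e)$ is 3-connected.
\end{lemma}

\begin{lemma}[Tutte \cite{Tut}]\label{lem:tutte}
Suppose $\{e,f,g\}$ is a triangle of a 3-connected matroid $M$ on four or more
elements. If both $M\del e$ and $M\del f$ fail to be 3-connected, then some
triad contains $e$ and exactly one of $f,g$.
\end{lemma}

A \emph{fan} is a sequence $(x_1,\dots,x_n)$ of $n\geq 3$ distinct elements
whose consecutive triples are alternately triangles and triads, starting with
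either. We label its elements alternately as \emph{spokes} and \emph{rim
elements}, so that each of these triangles has a rim element in the middle, and
each of these triads has a spoke in the middle. Duality exchanges the two
labels.

\subsection{Tangles}\label{sub:tangles}

Tangles are due to Robertson and Seymour \cite{RS}. Our conventions on their
order agree with those of \cite{GvZ}.

\begin{definition}
A \emph{tangle of order $\theta$} of $M$ is a family $\T$ of sets
$X\subseteq E(M)$, each with $\lambda_M(X)<\theta$, such that
\begin{enumerate}
\item[(T1)] whenever $\lambda_M(X)<\theta$, one of $X$ and $E(M)-X$ is in $\T$;
\item[(T2)] no three members of $\T$, distinct or not, cover $E(M)$;
\item[(T3)] no member of $\T$ has exactly $|E(M)|-1$ elements.
\end{enumerate}
For $X\subseteq E(M)$, let $\rk_\T(X)$ be the least value of $\lambda_M(Y)$
with $X\subseteq Y\in\T$, or $\theta$ if there is no such $Y$.
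\end{definition}

The following two theorems can be found in Geelen, Gerards, Robertson, and
Whittle \cite{GGRW}. The first is all that we need to know about branch width.

\begin{theorem}\label{thm:bw}
A matroid of branch width $w\geq 2$ has a tangle of order $w-1$.
\end{theorem}

\begin{theorem}
The function $\rk_\T$ is the rank function of a matroid $M(\T)$ on $E(M)$.
\end{theorem}

This \emph{tangle matroid} has rank $\theta$, since $E(M)\notin\T$. Note that
$\T$ is also a tangle of $M^*$, with the same tangle matroid.

\begin{lemma}\label{lem:tangle}
Let $\T$ be a tangle of $M$ of order $\theta\geq 2$.
\begin{enumerate}
\item If $X,Y\in\T$ and $\lambda_M(X\cup Y)<\theta$, then $X\cup Y\in\T$.
\item Every set with fewer than $\theta$ elements is in $\T$.
\item If $H\neq E(M)$ is a flat of $M(\T)$, then $H\in\T$ and
$\lambda_M(H)=\rk_\T(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
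Part (i) follows from (T1) and (T2). The axioms put the empty set and all
singletons in $\T$, so (i) gives (ii). In (iii) we have $\rk_\T(H)<\theta$, so
$\lambda_M(Y)=\rk_\T(H)$ for some $Y$ with $H\subseteq Y\in\T$. Then
$\rk_\T(Y)\leq\rk_\T(H)$, and hence $Y=H$.
\end{proof}

\section{Finding the next element}\label{sec:one}

The theorem of this section is a version of \cite[Lemma 3.3]{GvZ}. It removes
an element from a minor $M'$ of $M$, but refers only to a tangle of $M$, so it
can be applied repeatedly with the same tangle.

\begin{theorem}\label{thm:one}
Let $\T$ be a tangle of order $\theta$ of a matroid $M$, let $M'$ be a
3-connected minor of $M$, and let $N$ be a minor of $M'$ with neither loops nor
coloops. Suppose that $S:=E(M)-E(M')$ has at most $\theta-3$ elements, and that
$H\neq E(M)$ is a flat of $M(\T)$ containing $S\cup E(N)$. Then, for some
$e\in E(M)-H$, one of $M'\del e$ and $M'/e$ is 3-connected and has $N$ as a
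minor.
\end{theorem}

\begin{proof}
Suppose there is no such $e$. Our assumptions are invariant under duality.
Triangles, triads, and fans will be those of $M'$, and we write $\lambda'$ for
$\lambda_{M'}$. Since $S$ and all sets of size at most two are in $\T$, axiom
(T2) gives $|E(M')|\geq 5$. Call $A\subseteq E(M')$ \emph{small} if $A\in\T$
and $\lambda'(A)\leq 2$.

\begin{claim}\label{cl:small}
Let $A$ be small.
\begin{enumerate}
\item If $e\in E(M')$ and $\lambda'(A\cup e)\leq 2$, then $A\cup e$ is small.
\item If $Z\subseteq A$ and $|Z|\geq 2$, then $\lambda'(Z)\geq 2$.
\item If $A\not\subseteq H$, then $|A\cap H|\leq 1$.
\end{enumerate}
\end{claim}

\begin{subproof}
In (i), we have $\lambda_M(A\cup e)\leq 2+|S|<\theta$ by \eqref{eq:minor}, so
Lemma~\ref{lem:tangle}(i) applies. As $A,S\in\T$, axiom (T2) gives
$|E(M')-A|\geq 3$, so (ii) holds because $M'$ is 3-connected. For (iii),
suppose $|A\cap H|\geq 2$. By (ii) and Lemmas \ref{lem:submod}
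and~\ref{lem:tangle},
\[
  \lambda_M(A\cup H)\leq\lambda_M(H)=\rk_\T(H)<\theta,
\]
and $A\cup H\in\T$. Thus $\rk_\T(A\cup H)\leq\rk_\T(H)$, and $A\subseteq H$.
\end{subproof}

Each element of a fan after the second is in the closure or coclosure of its
predecessors. Hence, by (i), all fans are small, including all triangles and
triads.

Call $e\in E(M)-H$ \emph{deletable} if $N$ is a minor of $M'\del e$, and
\emph{contractible} if $N$ is a minor of $M'/e$. Every element outside $H$ is
at least one of these. By assumption, deleting a deletable element or
contracting a contractible element destroys 3-connectivity.

\begin{claim}\label{cl:pass}
If $\{e,x,y\}$ is a triangle, $e$ is contractible, and $x\notin H$, then $x$ is
deletable.
\end{claim}

\begin{subproof}
Otherwise $N$ is a minor of $M'/e/x$, in which $y$ is a loop. So
$y\notin E(N)$, and $N$ is a minor of $M'/e/x/y=M'/e/y\del x$, a contradiction.
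\end{subproof}

\begin{claim}\label{cl:fan}
A triangle that is not contained in $H$ meets no triad.
\end{claim}

\begin{subproof}
Suppose that it meets one. The two sets are different by
Claim~\ref{cl:small}(ii), so by orthogonality they form a four-element fan. Let
$F=(x_1,\dots,x_n)$ be a longest fan not contained in $H$. Then $n\geq 4$ and
$|F\cap H|\leq 1$. Call an element of $F-H$ \emph{good} if it is a deletable
spoke or a contractible rim element.

One of the pairs $\{x_1,x_3\}$ and $\{x_2,x_4\}$ avoids $H$. Up to duality it
consists of two spokes in a common triangle, and by Claim~\ref{cl:pass} one of
them is deletable. So there is a good element. Moreover, if $x_i$ is good and
$1<i<n$, then each of $x_{i-1},x_{i+1}$ is good or in $H$, by
Claim~\ref{cl:pass} or its dual. Walking along $F$ in a direction that avoids
$H$, we arrive at a good end. After reversing and dualizing as needed, $x_1$ is
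a deletable spoke.

We finish with the usual argument at the end of a fan (compare \cite{OW}). The
matroid $M'\del x_1$ is not 3-connected, and neither is $M'\del x_2$, as $x_2$
is in a triad. Lemma~\ref{lem:tutte} gives a triad $\{x_0,x_1,x_j\}$ with
$j\in\{2,3\}$. If $x_0\in F$, then $x_1$ is in both the closure and the
coclosure of the fan $F-x_1$, so $\lambda'(F)\leq 1$, contrary to
Claim~\ref{cl:small}(ii). Hence $x_0\notin F$. If $n\geq 5$, then $j=2$ by
orthogonality with the triangle $\{x_3,x_4,x_5\}$. If $n=4$, we can arrange
that $j=2$ by exchanging $x_2$ and $x_3$. Now $(x_0,x_1,\dots,x_n)$ is a longer
fan, a contradiction.
\end{subproof}

\begin{claim}\label{cl:both}
No element is both deletable and contractible.
\end{claim}

\begin{subproof}
Suppose $e$ is both. By Lemma~\ref{lem:bixby} and duality, we may assume that
$e$ is in a triangle. This triangle has a second element $x\notin H$ by
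Claim~\ref{cl:small}(iii), and $x$ is deletable by Claim~\ref{cl:pass}. So
neither $M'\del e$ nor $M'\del x$ is 3-connected, and Lemma~\ref{lem:tutte}
contradicts Claim~\ref{cl:fan}.
\end{subproof}

\begin{claim}\label{cl:triangle}
Every contractible element $e$ is in a triangle.
\end{claim}

\begin{subproof}
The connected matroid $M'/e$ has a 2-separation $(A,B)$. By \eqref{eq:minor},
both $\lambda_M(A)$ and $\lambda_M(B)$ are at most $|S|+2<\theta$. The sets
$E(M)-A$ and $E(M)-B$ cover $E(M)$, so we may assume that $A\in\T$. By
\eqref{eq:minor} again, $\lambda'(A)\leq 2$ and $\lambda'(A\cup e)\leq 2$. So
Claim~\ref{cl:small} shows that $A\cup e$ is small and that $|A\cap H|\leq 1$.

Replace $A$ by a minimal subset that is a side of a 2-separation of $M'/e$. If
$|A|\geq 3$, then Lemma~\ref{lem:2sep} makes every element of $A-H$ both
deletable and contractible, contrary to Claim~\ref{cl:both}. So $|A|=2$. Then
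$A$ is coindependent in $M'/e$, so $\rk_{M'/e}(A)=\lambda_{M'/e}(A)=1$, and
$A\cup e$ is a triangle.
\end{subproof}

Take any $e\notin H$; by duality we may assume it is contractible. It lies in a
triangle, which contains a deletable element by Claims \ref{cl:small}(iii)
and~\ref{cl:pass}. That element lies in a triad, by the dual of
Claim~\ref{cl:triangle}. This contradicts Claim~\ref{cl:fan}.
\end{proof}

\section{Obstructions to restoration}\label{sec:restore}

Repeated use of Theorem~\ref{thm:one} produces a mixture of deletions and
contractions. We now separate the two kinds, using the order in which they were
made.

\begin{definition}
A \emph{removal sequence} of $M$ is a sequence $(e_1,\dots,e_n)$ of elements,
together with 3-connected matroids $M=M_0,M_1,\dots,M_n$ such that each $M_i$
with $i\geq 1$ is $M_{i-1}\del e_i$ or $M_{i-1}/e_i$.
\end{definition}

\begin{theorem}\label{thm:third}
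Let $(e_1,\dots,e_n)$, with $n\geq 1$, be a removal sequence of $M$ that
contracts the set $C$ and deletes the set $D$. Let $\T$ be a tangle of $M$ of
order at least $n+2$, and suppose that $S:=C\cup D$ is independent in $M(\T)$.
Then there is a set $Y\subseteq S$ with $|Y|\geq n/3$ such that $M/X$ is
3-connected for all $X\subseteq Y\cap C$, and $M\del X$ is 3-connected for all
$X\subseteq Y\cap D$.
\end{theorem}

The sets $\Gamma(v)$ in the proof play the part of neighbourhoods in the
restoration graph of \cite{GvZ}, and Claim~\ref{cl:free} corresponds to a
special case of \cite[Lemma 4.6]{GvZ}. The new ingredient is
Claim~\ref{cl:later}. The closing count is a form of the $2n/3$ bound on total
domination due to Cockayne, Dawes, and Hedetniemi \cite{CDH}.

\begin{proof}
Let $R:=E(M)-S=E(M_n)$. As before, (T2) gives $|R|\geq 5$, so every $M_i$ is
simple and cosimple. A set $Z\subseteq E(M)$ with $|Z\cap R|\leq 1$ is in $\T$
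by Lemma~\ref{lem:tangle}(ii). Therefore
\begin{equation}\label{eq:indep}
  \lambda_M(Z)\geq\rk_\T(Z)\geq|Z\cap S|\qquad\text{whenever }|Z\cap R|\leq 1.
\end{equation}
In particular $\lambda_M(S)=|S|$, so $S$ is independent and coindependent
in $M$.

Call $d\in D$ \emph{blocked} if $M$ has a circuit of the form
\[
  \Gamma(d)\cup\{d,d'\},\qquad\text{with }\Gamma(d)\subseteq C
  \text{ and }d'\in R.
\]
There is at most one such circuit. Indeed, $\cl_M(C\cup d)$ contains at most
one element of $R$ because $M_n$ is simple, and $C\cup d$ is independent.
Dually, $c\in C$ is \emph{blocked} if $M$ has a cocircuit
$\Gamma(c)\cup\{c,c'\}$ with $\Gamma(c)\subseteq D$ and $c'\in R$. Call a
subset of $S$ \emph{free} if it contains none of the sets $\Gamma(v)$ with $v$
blocked. Subsets of free sets are free.

\begin{claim}\label{cl:free}
If $X\subseteq C$ is free, then $M/X$ is 3-connected.
\end{claim}

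\begin{subproof}
Otherwise there is a partition $(A,B)$ of $E(M)-X$ with
$j:=\lambda_{M/X}(A)\leq 1$ and $|A|,|B|>j$. Since $M_n$ is a 3-connected minor
of $M/X$, we may assume that $|A\cap R|\leq j$. By \eqref{eq:indep} and
\eqref{eq:minor},
\[
  |A\cap S|+|X|\leq\lambda_M(A\cup X)\leq j+|X|,
\]
so $|A\cap S|\leq j$ too. As $|A|>j$, it follows that $j=1$ and $A=\{s,x\}$,
with $s\in S$ and $x\in R$. This pair is coindependent in $M/X$, so
$\rk_{M/X}(A)=1$. Hence $X\cup\{s,x\}$ contains a circuit of $M$, which must
use $x$ because $S$ is independent. As $x$ is not a loop of $M_n$, we have
$x\notin\cl_M(C)$. So the circuit uses $s$, and $s\in D$. Then $s$ is blocked
and $\Gamma(s)\subseteq X$, a contradiction.
\end{subproof}

By this claim and its dual, it suffices to find a free set of size at least
$n/3$.

\begin{claim}\label{cl:later}
If $e_i$ is blocked, then $\Gamma(e_i)$ contains some $e_j$ with $j>i$.
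\end{claim}

\begin{subproof}
By duality, assume $e_i=d\in D$. If all of $\Gamma(d)$ were contracted before
step $i$, then $\{d,d'\}$ would be dependent in the simple matroid $M_{i-1}$.
\end{subproof}

\begin{claim}\label{cl:sym}
If $u$ and $v$ are blocked and $v\in\Gamma(u)$, then $u\in\Gamma(v)$.
\end{claim}

\begin{subproof}
By duality, assume $u\in D$ and $v\in C$. The circuit $\Gamma(u)\cup\{u,u'\}$
and the cocircuit $\Gamma(v)\cup\{v,v'\}$ share $v$, so they share a second
element. Thus $u\in\Gamma(v)$ or $u'=v'$. In the latter case $u'$ is in both
the closure and the coclosure of $S$, so $\lambda_M(S\cup u')=|S|-1$, contrary
to \eqref{eq:indep}.
\end{subproof}

For each blocked $v$, choose an element of $\Gamma(v)$ that comes later than
$v$, and call it the \emph{parent} of $v$. This makes $S$ a rooted forest. Let
$L$ be the set of elements with no child, and let $Q$ be the set of parents of
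elements of $L$, so that $|Q|\leq|L|$. Working from $e_n$ back to $e_1$, colour
$S$ with two colours so that no element has the colour of its grandparent. Let
$Y_1$ and $Y_2$ be the colour classes of $S-Q$.

We check that $L$, $Y_1$, and $Y_2$ are free. Let $v$ be blocked. Then
$\Gamma(v)$ contains the parent of $v$, which is not in $L$. If $v\in L$, this
parent is in $Q$, and so in neither $Y_1$ nor $Y_2$. If $v\notin L$, then
$\Gamma(v)$ also contains a child of $v$, by Claim~\ref{cl:sym}, and so it has
elements of both colours. Finally,
\[
  |L|+|Y_1|+|Y_2|\geq|Q|+|S-Q|=n,
\]
so one of these three free sets has at least $n/3$ elements.
\end{proof}

\section{The main result}

The two preceding sections combine to give \cite[Theorem 5.3]{GvZ} with the
improved bound.

\begin{theorem}\label{thm:main}
Let $\T$ be a tangle of order $\theta$ of a 3-connected matroid $M$. Let $N$ be
a minor of $M$ with neither loops nor coloops, and put $t:=\rk_\T(E(N))$. If
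$k\geq 0$ is an integer with $\theta\geq 6k+t-3$, then there is a $k$-element
set $X\subseteq E(M)$ with $\rk_\T(E(N)\cup X)=t+k$ for which $M\del X$ or
$M/X$ is 3-connected and has $N$ as a minor.
\end{theorem}

\begin{proof}
For $k=0$ take $X=\emptyset$; this works whatever the value of $\theta$. Let
$k\geq 1$ and $n:=6k-5$, so that $\theta\geq n+t+2$. We build a removal
sequence $(e_1,\dots,e_n)$ such that, for each $i$, the matroid $M_i$ has $N$
as a minor and
\[
  \rk_\T(E(N)\cup\{e_1,\dots,e_i\})=t+i.
\]
Suppose that $i$ elements have been found, where $0\leq i<n$. Let $H$ be the
closure of $E(N)\cup\{e_1,\dots,e_i\}$ in $M(\T)$. Then $i\leq\theta-3$, and
$H\neq E(M)$ because $t+i<\theta$. So Theorem~\ref{thm:one}, with $M'=M_i$,
supplies $e_{i+1}\notin H$ and $M_{i+1}$.

Every $X\subseteq\{e_1,\dots,e_n\}$ now satisfies $\rk_\T(E(N)\cup X)=t+|X|$,
and is therefore independent in $M(\T)$. Take $C$, $D$, and $Y$ as in
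Theorem~\ref{thm:third}. Since $|Y|\geq\lceil n/3\rceil=2k-1$, one of $Y\cap C$
and $Y\cap D$ has a $k$-element subset $X$. Accordingly, $M/X$ or $M\del X$ is
3-connected and has $M_n$, and hence $N$, as a minor.
\end{proof}

To pass from tangles to branch width, we get rid of loops and coloops in the
same way as \cite{GvZ}.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We may assume $k\geq 1$, so $M$ has neither loops nor coloops. Suppose $e$ is a
loop of $N$, and write $N=M/C\del D$ with $C$ independent. The unique circuit
of $M$ in $C\cup e$ contains some $f\in C$, and $\{e,f\}$ is a circuit of
$M/(C-f)\del D$. This matroid has $N$ as a minor, has one more element than
$N$, and has fewer elements that are loops or coloops. After at most $|E(N)|$
such steps and their duals, we reach a minor $N'$ of $M$ that has neither loops
nor coloops, has $N$ as a minor, and satisfies $|E(N')|\leq 2|E(N)|$.

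By Theorem~\ref{thm:bw}, $M$ has a tangle $\T$ of order at least
$6k+2|E(N)|-1$. As $\rk_\T(E(N'))\leq 2|E(N)|$, Theorem~\ref{thm:main} applies
to $N'$ and yields a set $X$. By Lemma~\ref{lem:tangle}(ii) we have $X\in\T$,
so $\lambda_M(X)\geq\rk_\T(X)=|X|$. Hence $X$ is independent and coindependent.
\end{proof}

The coefficient $6$ is the product of the factor $3$ in
Theorem~\ref{thm:third} and the factor $2$ lost in choosing between deletion
and contraction. We do not know the best possible coefficient.

\end{document}
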